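\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\injcx}{inj\,cx}
\DeclareMathOperator{\injcurv}{inj\,curv}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\tcurv}{tcurv}
\DeclareMathOperator{\tcx}{tcx}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\type}{type}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bx}{\mathbf{x}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
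\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Complexity and curvature bounds from Cohen-Macaulay modules]
{A short proof of the complexity and curvature bounds given by a Cohen-Macaulay module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Complexity and curvature record the polynomial and the exponential growth rates of Betti
numbers, Bass numbers, and Ext and Tor modules. Dey, Ghosh and Saha bounded these
invariants of a module $X$ over a local ring by those of the pair that $X$ forms with a
Cohen-Macaulay module. We prove the three parts of their theorem together, from one length
inequality. The argument leaves $X$ unchanged, and it needs no duality, canonical module or
Cohen-Macaulay approximation. It also shows that their hypothesis that the ring or $X$ be
Cohen-Macaulay, imposed in the part on Bass numbers, is unnecessary. As an application,
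their companion theorem on modules of minimal multiplicity follows in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

Avramov's complexity and curvature, in their projective and injective forms, tell how fast
the minimal resolutions of a module over a local ring grow; see \cite{Avr96}. For a pair of
modules one can ask the same about Ext and Tor. This leads to the Ext complexity of
Avramov-Buchweitz \cite{AB00}, the Tor complexity of Dao \cite{Dao}, and the Ext and Tor
curvatures of Dey-Ghosh-Saha \cite{DGS}. The main theorem of \cite{DGS} says that if one
member of the pair is CM (Cohen-Macaulay), then its multiplicity and the invariants of the
pair control the invariants of the other member. The purpose of this note is to give a
simpler proof of that theorem.

\begin{setup}
We work over a commutative Noetherian local ring $(R,\fm,k)$, and `module' means finitely
generated $R$-module. Length, minimal number of generators and Hilbert-Samuel multiplicity
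(taken in the dimension of the module) are written $\lambda(-)$, $\mu(-)$ and $e(-)$. For
$M$ of depth $t$, we put $\type(M):=\lambda(\Ext_R^t(k,M))$.
\end{setup}

We state the theorem by means of a table, since its three parts will have a common proof.
The invariants in the table are recalled in Definition~\ref{defn:modules}.

\begin{theoremA}[See Theorem~\ref{thm:main}]
Let $M$ be a nonzero CM module, and let $X$ be any module. Fix one of the following rows.
\[
\renewcommand{\arraystretch}{1.3}
\setlength{\arraycolsep}{3pt}
\begin{array}{c|cc|cc|cc}
 & H_n & \nu & c & \kappa & c' & \kappa' \\ \hline
(1) & \Tor_n^R(X,M) & \mu(M) & \cx(X) & \curv(X) & \tcx(X,M) & \tcurv(X,M)\\
(2) & \Ext^n_R(X,M) & \type(M) & \cx(X) & \curv(X) & \cx(X,M) & \curv(X,M)\\
(3) & \Ext^n_R(M,X) & \mu(M) & \injcx(X) & \injcurv(X) & \cx(M,X) & \curv(M,X)
\end{array}
\]
Assume that there is $h\ge 1$ with $\fm^hH_n=0$ for all $n\gg0$. Then:
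\begin{enumerate}[\rm (i)]
\item $\kappa\le\sup\big\{\frac{e(M)}{\nu}-1,\ \kappa'\big\}$.
\item If $e(M)\le 2\nu$, then $c\le 1+c'$.
\item If $e(M)<2\nu$, then $c\le c'$ and $\kappa\le\kappa'$.
\end{enumerate}
\end{theoremA}

This is \cite[Thm.~A]{DGS} with one hypothesis removed: there, row (3) requires $R$ or $X$
to be CM.

We keep the outline of \cite{DGS}, which is to cut $M$ down to a module $L$ of length
$e(M)$ and to bound each Betti or Bass number of $X$ using the preceding one. When the
relevant Tor modules vanish, this method already appears in Jorgensen-Leuschke
\cite[Lem.~2.1]{JL07}. For related length estimates over Artinian rings, see
Huneke-\c{S}ega-Vraciu \cite{HSV04} and Dao-Veliche \cite[Sec.~3]{DV09}.

The main simplification is in how the recursion is obtained. In \cite[Lem.~5.1]{DGS} it
comes from free covers of the syzygies of $X$, which gives row (1), and Matlis duality
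carries it to the other rows. For row (3) the module to be dualized is $X$, so $X$ is first
cut down to finite length. This requires $X$ to be CM. If only $R$ is CM, then $R$ is
completed and $X$ is replaced by a maximal CM approximation \cite[Cor.~5.4]{DGS}. We
instead filter $\fm L$, or $L/\Soc(L)$, by copies of $k$. The resulting estimate holds for
covariant and contravariant functors alike, so none of those steps is needed. The numerical
part also becomes shorter. Dividing the recursion by $n^ps^n$ handles complexity and
curvature together, and replaces the use of \cite[Lems.~2.4--2.6 and 3.11--3.13]{DGS} and
\cite[Prop.~2.2]{DV09}.

Estimating lengths along a filtration is a standard device. In this subject it is used in
\cite[Lem.~6.1]{DGS} when $\fm^2L=0$, by Kosaka-Mifune-Shimizu \cite[Lem.~2.3]{KMS} for the
first nonzero Ext module, and by Puthenpurakal \cite[Sec.~6]{Pu26} for $X=k$ over a
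complete intersection. Our contribution is the observation that it yields all of Theorem~A.
Apart from long exact sequences and flat base change, the proof relies only on the textbook
facts in Remark~\ref{rmk:reduction}.

The note is arranged as follows. Section~\ref{sec:seq} contains the one lemma on sequences
that we need, and Section~\ref{sec:functors} fixes notation. Theorem~A is proved in
Section~\ref{sec:main}. In Section~\ref{sec:min} we deduce from it the bounds for modules
of minimal multiplicity, which have a separate proof in \cite[Sec.~6]{DGS}.

\section{Complexity and curvature of recursively bounded sequences}\label{sec:seq}

In this section, we show that the conclusions (i)--(iii) hold for any two sequences related
by a suitable recursion.

\begin{definition}
Let $a=\{a_n\}$ be a sequence of non-negative integers. We write $\cx(a)$ for the infimum
of the integers $c\ge0$ such that $a_n=O(n^{c-1})$, with $\inf\emptyset=\infty$, and we put
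$\curv(a):=\limsup_{n}\sqrt[n]{a_n}$.
\end{definition}

\begin{lemma}\label{lem:seq}
Let $a$ and $b$ be sequences of non-negative integers. Suppose that, for some real numbers
$\rho,C\ge0$ and some integer $d\ge0$,
\begin{equation}\label{eq:rec}
b_n\le\rho\,b_{n-1}+C\max_{|i|\le d}a_{n+i}\quad\text{for all }n\gg0.
\end{equation}
Then:
\begin{enumerate}[\rm (i)]
\item $\curv(b)\le\sup\{\rho,\curv(a)\}$.
\item If $\rho\le1$, then $\cx(b)\le1+\cx(a)$.
\item If $\rho<1$, then $\cx(b)\le\cx(a)$ and $\curv(b)\le\curv(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a$ is eventually zero, then $b_n=O(\rho^n)$. Thus $\curv(b)\le\rho$, and $b$ is bounded
if $\rho\le1$ and eventually zero if $\rho<1$. This gives (i)--(iii). So assume that
$a_n\ge1$ infinitely often. Then $\cx(a)\ge1$ and $\curv(a)\ge1$.

Suppose that $a_n=O(n^ps^n)$ with $p\ge0$ and $s\ge1$, and put $u_n:=b_n/(n^ps^n)$.
Dividing \eqref{eq:rec} by $n^ps^n$ gives
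\[
u_n\le(\rho/s)\,u_{n-1}+O(1).
\]
Hence $u_n=O(n)$ if $\rho\le s$, and $u_n=O(1)$ if $\rho<s$. Taking $p=0$ and any
$s>\sup\{\rho,\curv(a)\}$ proves (i). Taking $p=\cx(a)-1$ and $s=1$ proves both bounds on
$\cx(b)$. (A bound with infinite right side needs no proof.) The last inequality of (iii)
follows from (i), because there $\rho<1\le\curv(a)$.
\end{proof}

\section{On lengths of Ext and Tor modules}\label{sec:functors}

Here we introduce notation that covers the three rows of Theorem~A at once. Fix a module
$X$, and let $T_n$ be one of the functors
\[
\text{(1) }\ \Tor_n^R(X,-),\qquad\text{(2) }\ \Ext_R^n(X,-),\qquad
\text{(3) }\ \Ext_R^n(-,X).
\]
For a module $N$, put $\ell_n(N):=\lambda(T_n(N))$, which may be infinite. The integer
$b_n:=\ell_n(k)$ is the $n$th Betti number of $X$ in cases (1) and (2), and the $n$th Bass
number of $X$ in case (3).

\begin{definition}\label{defn:modules}
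Given a module $M$, put $a_n:=\mu(T_n(M))$. In each row of the table in Theorem~A, the
invariants in the columns $c,\kappa,c',\kappa'$ are defined to be $\cx(b)$, $\curv(b)$,
$\cx(a)$, $\curv(a)$, in this order. These are the definitions of \cite[Sec.~3]{DGS}.
\end{definition}

\begin{remark}
Let $0\to U\to V\to W\to0$ be exact. In the associated long exact sequence, the length of
each term is at most the sum of the lengths of its two neighbours. Therefore
\begin{align}
\ell_n(V)&\le\ell_n(U)+\ell_n(W)&&\text{in all cases,}\label{eq:mid}\\
\ell_n(W)&\le\ell_n(V)+\ell_{n-1}(U)&&\text{in cases (1) and (3),}\label{eq:quot}\\
\ell_n(U)&\le\ell_n(V)+\ell_{n-1}(W)&&\text{in case (2),}\label{eq:sub}\\
\ell_n(W)&\le\ell_n(V)+\ell_{n+1}(U)&&\text{in case (2).}\label{eq:quot2}
\end{align}
\end{remark}

\section{On complexity and curvature of pairs with one CM module}\label{sec:main}

In this section, we establish the recursion \eqref{eq:rec} and deduce Theorem~A. We keep
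the notation of Section~\ref{sec:functors}. Let $M$ be a nonzero CM module of dimension $d$
and multiplicity $e$. Put $\nu:=\mu(M)$ in cases (1) and (3), and $\nu:=\type(M)$ in case
(2). We first recall the usual passage to finite length.

\begin{remark}\label{rmk:reduction}
The extension $R\to R[z]_{\fm R[z]}$ is flat and local, and $\fm$ generates the maximal
ideal of the target. So it preserves lengths and commutes with Ext and Tor. Hence it
preserves $b_n$, $\ell_n(M)$, and the lengths of all $M/\fm^jM$ and $\Ext_R^j(k,M)$. The
latter determine $d$, $e$, $\nu$ and the depth of $M$. In statements about these numbers we
may therefore assume that $k$ is infinite.

In that case $M$ has a system of parameters $\bx=x_1,\dots,x_d$ with $e((\bx),M)=e$
\cite[4.6.10]{BH98}. As $M$ is CM, $\bx$ is $M$-regular \cite[2.1.2]{BH98}. Consequently
$L:=M/\bx M$ has length $e((\bx),M)$ and socle isomorphic to $\Ext_R^d(k,M)$
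\cite[1.1.8 and 1.2.4]{BH98}. In summary,
\[
\lambda(L)=e,\qquad L/\fm L\cong k^{\mu(M)},\qquad\Soc(L)\cong k^{\type(M)}.
\]
In particular, $1\le\nu\le e$.
\end{remark}

The following inequality holds with no condition on $R$ or $X$.

\begin{proposition}\label{prop:key}
For all $n>d$,
\[
\nu\,b_n\le(e-\nu)\,b_{n-1}+2^d\max_{|i|\le d}\ell_{n+i}(M).
\]
\end{proposition}

\begin{proof}
Assume that $k$ is infinite, and take $L=M/\bx M$ as in Remark~\ref{rmk:reduction}. There
is an exact sequence
\begin{align*}
&0\to N\to L\to k^\nu\to0,&&N:=\fm L,&&\text{in cases (1) and (3),}\\
&0\to k^\nu\to L\to N\to0,&&N:=L/\Soc(L),&&\text{in case (2).}
\end{align*}
By \eqref{eq:quot} and \eqref{eq:sub} respectively,
\[
\nu\,b_n=\ell_n(k^\nu)\le\ell_{n-1}(N)+\ell_n(L).
\]
A composition series of $N$ has $e-\nu$ factors, each isomorphic to $k$. So \eqref{eq:mid}
gives $\ell_{n-1}(N)\le(e-\nu)\,b_{n-1}$.

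If $x$ is regular on a module $V$, then \eqref{eq:quot} or \eqref{eq:quot2}, applied to
$0\to V\xrightarrow{x}V\to V/xV\to0$, gives
$\ell_j(V/xV)\le2\max_{|i|\le1}\ell_{j+i}(V)$ for all $j\ge1$. Using this for
$x_1,\dots,x_d$ in turn, we get $\ell_n(L)\le2^d\max_{|i|\le d}\ell_{n+i}(M)$.
\end{proof}

By Definition~\ref{defn:modules}, the next statement is Theorem~A.

\begin{theorem}\label{thm:main}
Assume that there is $h\ge1$ with $\fm^hT_n(M)=0$ for all $n\gg0$. Then:
\begin{enumerate}[\rm (i)]
\item $\curv(b)\le\sup\{\frac{e}{\nu}-1,\curv(a)\}$.
\item If $e\le2\nu$, then $\cx(b)\le1+\cx(a)$.
\item If $e<2\nu$, then $\cx(b)\le\cx(a)$ and $\curv(b)\le\curv(a)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $n\gg0$, the module $T_n(M)$ is a quotient of $(R/\fm^h)^{a_n}$, so
$\ell_n(M)\le\lambda(R/\fm^h)\,a_n$. Thus Proposition~\ref{prop:key} gives \eqref{eq:rec}
with $\rho=\frac{e}{\nu}-1\ge0$ and $C=2^d\lambda(R/\fm^h)/\nu$. Now apply
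Lemma~\ref{lem:seq}.
\end{proof}

\section{An application to modules of minimal multiplicity}\label{sec:min}

We retain the notation of Section~\ref{sec:main}. The CM module $M$ has \emph{minimal
multiplicity} if $e=\mu(\fm M)+(1-d)\mu(M)$. Put $\nu':=\type(M)$ in cases (1) and (3), and
$\nu':=\mu(M)$ in case (2). The link with Theorem~\ref{thm:main} is the inequality
$e\le\mu(M)+\type(M)$ for such modules. It was noted by Puthenpurakal
\cite[Rmk.~10.3]{Pu08}, and we include a proof.

\begin{corollary}\label{cor:min}
In Theorem~\ref{thm:main}, assume moreover that $M$ has minimal multiplicity.
\begin{enumerate}[\rm (i)]
\item If $e>\nu'$, then $\curv(b)\le\sup\{\frac{\nu'}{e-\nu'},\curv(a)\}$.
\item If $e\ge2\nu'$, then $\cx(b)\le1+\cx(a)$.
\item If $e>2\nu'$, then $\cx(b)\le\cx(a)$ and $\curv(b)\le\curv(a)$.
\end{enumerate}
\end{corollary}

\begin{proof}
To show that $e\le\nu+\nu'$, assume that $k$ is infinite and take $L$ as in
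Remark~\ref{rmk:reduction}. Since $\fm L=\fm M/\bx M$, we have
\[
\mu(\fm L)\ge\mu(\fm M)-d\,\mu(M)=e-\mu(M)=\lambda(\fm L).
\]
Hence $\fm^2L=0$. So $\fm L\subseteq\Soc(L)$, and $e-\mu(M)\le\type(M)$, as claimed.

It follows that $\frac{e}{\nu}-1\le\frac{\nu'}{e-\nu'}$ when $e>\nu'$, that $e\ge2\nu'$
implies $e\le2\nu$, and that $e>2\nu'$ implies $e<2\nu$. Now apply
Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The condition $e>\nu'$ says that $\fm L\ne0$, that is, that $M$ is not Ulrich. Thus
Corollary~\ref{cor:min} contains \cite[Thm.~6.3.(1), (3), (4) and Cor.~6.5]{DGS}, again
with no CM hypothesis on $R$ or $X$. The remaining part, \cite[Thm.~6.3.(2)]{DGS}, is a
special case of row (3) of Theorem~A.
\end{remark}

\end{document}
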